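\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Hodge ideals and symbolic powers for arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
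\subjclass[2020]{Primary 14F10, 14J17, 14M12, 32S35}
\keywords{Hodge ideals, symbolic powers, integral closure, Hankel determinant}

\begin{abstract}
Perlman and Raicu expressed the Hodge ideals of the generic determinant as intersections of symbolic powers. We characterize the effective $\Q$-divisors on smooth varieties for which such a formula holds, and we find the exponents. The criterion compares the multiplicities in a characteristic cycle with Hodge numbers attached to tangent cones. When it fails, only finitely many Hodge ideals are integrally closed. As applications, we show that the $k$-th Hodge ideal of the Hankel determinant, or of a hyperelliptic theta divisor, is the $k$-th power of the ideal of the singular locus, and we list the isolated singularities that have infinitely many integrally closed Hodge ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

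Let $X$ be a smooth irreducible complex variety, and let $D$ be an effective $\Q$-divisor on $X$ with support $Z$. If we write locally $D=\alpha\cdot\dv(f)$ with $\alpha\in\Q_{>0}$, then the $\D$-module $M=\OO_X(*Z)f^{-\alpha}$ carries a \defi{Hodge filtration} $F_\bullet M$. The \defi{Hodge ideals} of Musta\c t\u a and Popa \cite{MPa,MPb} are defined by
\begin{equation}\label{eq:def}
F_kM=I_k(D)\oo\OO_X(kZ)f^{-\alpha}\quad\mbox{for }k\geq0.
\end{equation}
When $Z$ is the hypersurface of singular $n\times n$ matrices and $J_p$ is the ideal of $p\times p$ minors, Perlman and Raicu \cite[Theorem~1.1]{PR} proved that
\begin{equation}\label{eq:PR}
I_k(Z)=\bigcap_{p=1}^{n-1}J_p^{\left((n-p)(k-1)-\binom{n-p}{2}\right)}.
\end{equation}
L\H orincz and Yang \cite{LY} then computed the Hodge ideals of semi-invariants on affine spherical varieties for every $\alpha$. They obtained formulas of the same shape for symmetric determinants, Pfaffians and the Freudenthal cubic. Both computations depend on a multiplicity-free group action. In general a Hodge ideal need not even be integrally closed: for the cubic $x^3+y^3+z^3$ one has $I_1=(x^2,y^2,z^2,xyz)$ \cite{Sai09}.

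Our goal is to find all the divisors for which a formula like (\ref{eq:PR}) holds, with no assumption of symmetry or homogeneity. The answer involves two kinds of invariants. The first are the multiplicities in the characteristic cycle
\[
CC(\OO_X(*Z))=[T_X^*X]+\sum_{S\in\mc S}\mu_S\,[T_S^*X],\qquad\mu_S>0,
\]
where $\mc S$ is a finite set of irreducible subvarieties of $Z$, and $T_S^*X$ is the conormal variety of $S$. For $S\in\mc S$ we write $m_S$ and $e_S$ for the multiplicities of $Z$ and $D$ along $S$. We write $\mc I_S^{(j)}$ for the $j$-th symbolic power of the ideal of $S$, which is $\OO_X$ when $j\leq0$.

The second kind comes from tangent cones. Suppose that $S$ has codimension $r$, and let $f_0\in\C[x_1,\dots,x_r]$ be the initial form of $f$ on a transversal slice at a general point of $S$. Let $U=\{f_0\neq0\}\subseteq\PP^{r-1}$. Choose a log resolution $\pi:Y\to\PP^{r-1}$ of $\dv(f_0)$ that is an isomorphism over $U$, let $E=Y\setminus U$, and let $H$ be the pull-back of a general hyperplane. We define the \defi{polar Hodge numbers} of $D$ along $S$ by
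\begin{equation}\label{eq:hp}
\begin{gathered}
h_S^p=(-1)^{r-1-p}\,\chi\bigl(Y,\Omega_Y^p(\log(E+H))\oo\mc L\bigr),\\
\mbox{where}\quad\mc L=\OO_Y\bigl((\lceil e_S\rceil-1)H-\lceil\alpha\,\pi^*\dv(f_0)\rceil\bigr).
\end{gathered}
\end{equation}
If $D$ has integer coefficients then $h_S^p=\dim\gr_F^pH^{r-1}(U,U\cap H)$. We will see that the $h_S^p$ are always non-negative, that their sum $\delta_S$ is the degree of the gradient map of $f_0$, and that $\delta_S\leq\mu_S$.

\begin{theorem}\label{thm:main}
For any effective $\Q$-divisor $D$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $I_k(D)$ is integrally closed for infinitely many $k$.
\item[(b)] For every $k\geq0$, $I_k(D)$ is an intersection of symbolic powers of prime ideals.
\item[(c)] For every $S\in\mc S$ there is an integer $p_S$ such that $h_S^{p_S}=\mu_S$.
\end{enumerate}
When these conditions hold, we have
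\begin{equation}\label{eq:main}
I_k(D)=\bigcap_{S\in\mc S}\mc I_S^{\left(k(m_S-1)+\lceil e_S\rceil-1-p_S\right)}\quad\mbox{for all }k\geq0.
\end{equation}
If $D=\alpha Z$, the conditions are also equivalent to the following.
\begin{enumerate}
\item[(d)] For every $k\geq0$, $I_k(\alpha Z)$ equals the higher multiplier ideal $\tilde I_k(\alpha Z)$ of \cite{SY,DY}.
\end{enumerate}
\end{theorem}

To recover (\ref{eq:PR}), note that the slice along the matrices of corank $t$ is the $t\times t$ determinant. A homogeneous slice has $\mu_S=\delta_S$, and here $\delta_S=1$, since the gradient map is the inverse transpose. Hence (c) holds for every $\alpha$. The top cohomology of $U=\operatorname{PGL}_t(\C)$ has type $(p,p)$ with $p=2+\dots+t$. For $\alpha=1$, the exponent in (\ref{eq:main}) is therefore $(t-1)(k-1)-\binom{t-1}{2}$.

The theorem also applies in the absence of a dense orbit, and when the $\mu_S$ are large. Our main example is the determinant of the \defi{Hankel matrix} $(x_{i+j})_{0\leq i,j<n}$, for which the $\mu_S$ are Catalan numbers.

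\begin{theorem}\label{thm:hankel}
Let $n\geq2$, let $Z\subset\C^{2n-1}$ be the hypersurface of singular $n\times n$ Hankel matrices, and let $J_p$ be the ideal of $p\times p$ minors. For rational $\alpha\in(0,1]$ and $k\geq0$ we have
\[
I_k(\alpha Z)=\begin{cases}J_{n-1}^{\,k}&\mbox{if }\alpha>1-1/n,\\ J_{n-1}^{\,\max(k-1,0)}&\mbox{if }\alpha\leq1/n.\end{cases}
\]
For each remaining $\alpha$, the ideal $I_k(\alpha Z)$ is not integrally closed when $k\gg0$.
\end{theorem}

The nearby cycles of this hypersurface are described in \cite{Bro}, and its Bernstein--Sato polynomial is the subject of \cite{Lin}. By \cite[Theorem~1.1]{BD}, the theta divisor $\Theta$ of a hyperelliptic Jacobian is \'etale locally the product of a Hankel hypersurface and a smooth variety. It follows that
\[
I_k(\Theta)=\mc I_{\operatorname{Sing}\Theta}^{\,k}\quad\mbox{for all }k\geq0.
\]
For isolated singularities, the criterion leads to a short list.

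\begin{theorem}\label{thm:isolated}
Let $r=\dim X\geq2$, and suppose that the reduced divisor $Z$ has a single singular point, with multiplicity $m$ and ideal $\mf m$. Let $\alpha\in(0,1]$ be rational. Then $I_k(\alpha Z)$ is integrally closed for infinitely many $k$ if and only if the projectivized tangent cone is smooth and one of the following holds.
\begin{enumerate}
\item[(i)] $m=2$. In this case $I_k(\alpha Z)=\mf m^{k+\lceil\alpha-r/2\rceil}$.
\item[(ii)] $r=2$, and $\alpha\leq1/m$ or $\alpha>1-1/m$. In this case $I_k(\alpha Z)$ is $\mf m^{k(m-1)}$ or $\mf m^{k(m-1)+m-2}$, respectively.
\item[(iii)] $r=m=3$ and $1/3<\alpha\leq2/3$. In this case $I_k(\alpha Z)=\mf m^{2k}$.
\end{enumerate}
\end{theorem}

For homogeneous equations, the formulas in (i)--(iii) can also be extracted from \cite{Sai09,Zha1}; the point of the theorem is that the list is complete. In a related direction, Zhang \cite{Zha2} characterizes each equality $I_k=\tilde I_k$ for weighted homogeneous isolated singularities, in terms of powers of $\mf m$.

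We obtain (\ref{eq:main}) from bounds that hold under a weaker hypothesis, which does not involve $\alpha$. It is satisfied for instance when all the slices are homogeneous in suitable coordinates. We write $p_S^-$ and $p_S^+$ for the smallest and the largest $p$ with $h_S^p\neq0$.

\begin{theorem}\label{thm:bounds}
Suppose that $\delta_S=\mu_S$ for all $S\in\mc S$, and let $n_S(k)=k(m_S-1)+\lceil e_S\rceil-1$. Then
\[
\bigcap_{S\in\mc S}\mc I_S^{(n_S(k)-p_S^-)}\subseteq I_k(D)\subseteq\bigcap_{S\in\mc S}\mc I_S^{(n_S(k)-p_S^+)}\quad\mbox{for all }k\geq0.
\]
For $k\gg0$, the order of vanishing of $I_k(D)$ along $S$ is exactly $n_S(k)-p_S^+$.
\end{theorem}

As in \cite{PR}, the key to Theorem~\ref{thm:bounds} is the Cohen--Macaulay property of $\gr^FM$. In place of representation theory we use a count of ranks along each conormal variety. For the implication (a)$\Rightarrow$(c) we bound the sections of $F_kM$ from below in terms of the distance to $Z$. This produces many elements of the integral closure, and they can all lie in $F_kM$ only if (c) holds. The argument gives no effective bound on $k$, and we do not obtain a closed formula for $I_k(D)$ when (c) fails.

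\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects the results on Hodge modules that we use. Section~\ref{sec:cone} treats homogeneous equations. In Section~\ref{sec:orders} we compare a divisor with its tangent cone and prove Theorem~\ref{thm:bounds}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:closed}, and the applications are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Our statements are local, so we assume that $X$ is affine and $D=\alpha\cdot\dv(f)$, where $f$ need not be reduced. We use left $\D$-modules.

\subsection{The Hodge filtration}\label{subsec:hodge}

By \cite{MPb}, $(M,F_\bullet)$ is a filtered direct summand of the mixed Hodge module obtained by pushing forward the constant Hodge module from a cyclic \'etale cover of $X\setminus Z$. The results of \cite{Sai88,Sai90} therefore apply to it. In particular, morphisms are strict for $F_\bullet$, and $F_\bullet$ commutes with \'etale pull-back and with non-characteristic restriction. We have $F_{-1}M=0$, and $F_0M=M$ on $X\setminus Z$.

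The module $\gr^FM$ on $T^*X$ is Cohen--Macaulay of dimension $\dim X$ \cite[Lemme~5.1.13]{Sai88}. Its cycle is $CC(\OO_X(*Z))$, since the constructible function attached to $M$ is the indicator function of $X\setminus Z$ for every $\alpha$.

Let $\varphi:\tilde X\to X$ be a log resolution of $D$ that is an isomorphism over $X\setminus Z$, and let $\tilde E=\varphi^{-1}(Z)$. By \cite[Sections~6 and~8]{MPb} there are natural isomorphisms
\begin{equation}\label{eq:DR}
\gr^F_{-i}\DR(M)\simeq R\varphi_*\bigl(\Omega^i_{\tilde X}(\log\tilde E)\oo\OO_{\tilde X}(-\lceil\varphi^*D\rceil)\bigr)[\dim X-i].
\end{equation}

\subsection{The $V$-filtration along $f$}\label{subsec:Vf}

Let $\mc V^\bullet$ be the decreasing Kashiwara--Malgrange filtration of $\OO_X(*Z)[s]f^s$. Let $F_k\mc V^\alpha$ consist of the elements of the $\D_X[s]$-module $\mc V^\alpha$ that have degree at most $k$ in $s$. For $\alpha>0$ there are exact sequences
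\begin{equation}\label{eq:ses}
0\longrightarrow F_{k-1}\mc V^\alpha\xrightarrow{\ s+\alpha\ }F_k\mc V^\alpha\xrightarrow{\ s=-\alpha\ }F_kM\longrightarrow0
\end{equation}
by \cite[Corollary~1.2]{DY}; the surjectivity goes back to \cite{MPc}. Taking leading terms in $s$ embeds $R=\gr^F\mc V^\alpha$ into $\OO_X(*Z)[s]$. The symbol of $\pd_i$ acts on $R$ as multiplication by $s\,\pd_if/f$, and (\ref{eq:ses}) gives $R/sR=\gr^FM$. If $f$ is reduced, the part of $R$ of degree $k$ in $s$ is $\tilde I_k(\alpha Z)f^{-k}s^k$.

\subsection{Specialization at a point}\label{subsec:sp}

Let $x_1,\dots,x_r$ be local coordinates at a point $0\in Z$, let $\theta=\sum x_i\pd_i$, and let $e$ be the multiplicity of $D$ at $0$. We write $V^\bullet M$ for the Kashiwara--Malgrange filtration along $0$. It is discretely indexed by $\Q$ and finitely generated over $V^\bullet\D$, and we normalize it so that $\theta+e-\lambda$ is nilpotent on $\gr_V^\lambda M$.

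With the induced filtration $F_\bullet$, the module $\gr_VM$ on $\C^r$ underlies the Verdier specialization of $M$ \cite[2.30]{Sai90}, \cite[Section~1]{CDS}. Specialization preserves the stalk at $0$ of the de Rham complex, and it induces an operation on constructible functions \cite{Ver}. The rank of $\gr_VM$ over $\C[\pd_1,\dots,\pd_r]$ is the multiplicity of $T_0^*X$ in $CC(M)$. Indeed, it is the generic rank of the Fourier transform, which corresponds to the microlocalization at $0$; see \cite[Theorem~3.2]{HK} and \cite[Chapters~IV and~IX]{KS}.

\subsection{Transversal slices}\label{subsec:slices}

For $S\in\mc S$ we set $\ord_S(gf^{-\alpha})=\ord_S(g)$ and $G_S^\lambda=\{u\in M:\ord_Su\geq\lambda\}$. Near a general point of $S$, choose coordinates $(x,y)$ with $S=\{x_1=\dots=x_r=0\}$. By a \defi{slice} we mean a very general fiber of $y$, near a point $0$ where it meets $S$.

A slice is non-characteristic for $M$. Thus $F_\bullet M$ restricts to the Hodge filtration of the slice, and $\mu_S$ becomes the multiplicity of the conormal space of $0$. By generic base change, restriction to a slice commutes with the formation of the countably many coherent sheaves $F_kM\cap G_S^\lambda$. It also preserves the integral closedness of each $I_k(D)$, because an integrally closed ideal is the direct image of a line bundle on a log resolution. When working on a slice we omit the subscript $S$.

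\section{The Hodge filtration for a cone}\label{sec:cone}

In this section $X=\C^r$, the equation $f$ is homogeneous of degree $N>0$, and $e=\alpha N$. We interpret the numbers $h^p$ of (\ref{eq:hp}) at the origin as ranks. By Riemann--Roch their sum $\delta$ is the top Chern number of $\Omega^1_Y(\log(E+H))$, so
\begin{equation}\label{eq:delta}
\delta=(-1)^{r-1}\chi(U\setminus H).
\end{equation}
By \cite[Theorem~1]{DP}, $\delta$ is the degree of the gradient map of $f$. In other words, $\delta>0$ if and only if the functions $\pd_if/f$ are algebraically independent, and then $\delta$ is the degree of $\C(x)$ over the field they generate. The same theorem shows that $H^\bullet(U,U\cap H)$ is concentrated in degree $r-1$. This gives the description of $h^p$ stated after (\ref{eq:hp}), since $\mc L=\OO_Y(-H)$ when $D$ is integral.

We grade $M=\C[x]_ff^{-\alpha}$ by $\deg(gf^{-\alpha})=\deg g$. The ring $\C[\xi]=\C[\xi_1,\dots,\xi_r]$ acts on $M$ through $\xi_i=\pd_i$, and on $\gr^FM$ through the symbols. The words \defi{rank} and \defi{torsion} refer to this action. For $j\in\Z$ we consider the $\C[\xi]$-modules
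\[
\Phi_j=\bigoplus_k(F_kM)_{j-k}\subseteq M,\qquad\Gamma_j=\Phi_j/\Phi_{j-1}=\bigoplus_k(\gr^F_kM)_{j-k}.
\]
We have $\bigcup\Phi_j=M$, $\bigoplus\Gamma_j=\gr^FM$ and $x_i\Gamma_j\subseteq\Gamma_{j+1}$. Since $\gr^FM$ is finitely generated over $\C[x,\xi]$, each $\Phi_j$ is finitely generated over $\C[\xi]$, and $\Phi_j=0$ for $j\ll0$. We compute the ranks from the equivariant de Rham complex, which is also used in \cite{DM} to find Hilbert series.

\begin{proposition}\label{prop:ranks}
If $j=\lceil e\rceil-1-p$ then $\rk\Gamma_j=h^p$. In particular, the $h^p$ are non-negative and independent of $Y$, and $\rk M=\delta$.
\end{proposition}

\begin{proof}
The rank of $\Gamma_j$ is the Euler characteristic of its Koszul homology with respect to $\xi_1,\dots,\xi_r$. If we give each $dx_l$ degree $1$, this Koszul complex is the sum over $i$ of the degree $j+i$ parts of $\gr^F_{-i}\DR(M)$.

We apply (\ref{eq:DR}) to the $\C^*$-equivariant resolution $\tilde X$ given by the total space of $\OO_Y(-H)$. Write $\Omega^i=\Omega_Y^i(\log E)\oo\mc L$. The sheaf $\Omega^i_{\tilde X}(\log\tilde E)$ is an extension of the pull-backs of $\Omega_Y^{i-1}(\log E)$ and $\Omega_Y^i(\log E)$, and the zero section has coefficient $e$ in $\varphi^*D$. The degree $j+i$ part of (\ref{eq:DR}) therefore vanishes unless $j+i\geq\lceil e\rceil$, that is, unless $i>p$. We obtain
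\begin{align*}
\rk\Gamma_j&=\sum_{i>p}(-1)^{r-i}\chi\bigl((\Omega^i\oplus\Omega^{i-1})((i-p)H)\bigr)\\
&=(-1)^{r-1-p}\chi(\Omega^p(H))+\sum_{i>p}(-1)^{r-1-i}\chi\bigl(\Omega^i((i-p+1)H)|_H\bigr).
\end{align*}
If $t$ is a local equation of $H$, then wedging with $dt/t$ defines an exact sequence
\[
0\to\Omega^p_Y(\log(E+H))\oo\mc L\to\Omega^p(H)\to\Omega^{p+1}(2H)|_H\to\Omega^{p+2}(3H)|_H\to\cdots
\]
Hence the last expression equals $h^p$.
\end{proof}

Let $c$ be the least integer with $\Phi_c\neq0$. We call $L=\Phi_c$ the \defi{lowest step} of $M$, and write $L_k=(F_kM)_{c-k}$. We let $B=\bigoplus B_j$ be the $\C$-algebra generated by the functions $\pd^\gamma f/f$ with $|\gamma|\leq N$, where $\pd^\gamma f/f\in B_{|\gamma|}$. If $\delta>0$ then $f$ cannot be written in fewer variables, so
\begin{equation}\label{eq:linear}
\mbox{the derivatives of $f$ of order $N-1$ span the linear forms.}
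\end{equation}

\begin{lemma}\label{lem:lowest}
Suppose that $\delta>0$.
\begin{enumerate}
\item[(a)] $L$ is torsion-free. Consequently $c=\lceil e\rceil-1-p^+$ and $\rk L=h^{p^+}$.
\item[(b)] If $L$ lies in a $\D$-submodule of $M$ of rank $\rk L$, then $\rk L=\delta$.
\item[(c)] If there are $0\neq w\in M$ and $k_0$ such that $wB_j\subseteq L_{k_0+j}$ for infinitely many $j\geq0$, then $\rk L=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $R\subseteq\C[x]_f[s]$ of Section~\ref{subsec:Vf} is bigraded. Let $R^j$ be its part of total degree $j$ in $(x,s)$, so that $R^j/sR^{j-1}=\Gamma_j$. For $j<c$ every element of $R^j$ is divisible by all powers of $s$, so $R^j=0$. Hence $R^c\simeq L$. The $\xi_i$ act on $R$ by the algebraically independent functions $s\,\pd_if/f$, so $L$ is torsion-free. The rest of (a) follows from Proposition~\ref{prop:ranks}.

For (b), consider $W=\C(\xi)\cdot R^c\subseteq\C(x,s)$, a non-zero $\C(\xi)$-vector space of dimension $\rk L\leq\delta$. By hypothesis, for each homogeneous $u\in L$ there is a homogeneous $q\neq0$ with $q(\pd)(x_iu)\in L$. The class of $x_iu$ in $\Gamma_{c+1}=R^{c+1}/sR^c$ is then torsion, which shows that $x_iW\subseteq sW$. Since $\xi_i=(\pd_if/f)(x/s)$, the ring $\C(\xi)[x_1/s,\dots,x_r/s]$ is a field of degree $\delta$ over $\C(\xi)$. It acts on $W$, so $\dim W=\delta$.

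For (c), (\ref{eq:linear}) shows that $B$ contains $1/f$ and all the $x_i/f$, so its fraction field is $\C(x)$. Thus $B$ contains a graded free module of rank $\delta$ over $\C[\pd_1f/f,\dots,\pd_rf/f]$, and
\[
\dim B_j\geq\delta\,j^{r-1}/(r-1)!+O(j^{r-2}).
\]
Comparing with the Hilbert polynomial of $L$ gives $\rk L\geq\delta$.
\end{proof}

\section{Orders of vanishing of Hodge ideals}\label{sec:orders}

The goal of this section is to prove Theorem~\ref{thm:bounds}. We begin on a slice.

\subsection{Comparison with the tangent cone}\label{subsec:compare}

We work with germs at a point $0\in Z$, in the notation of Section~\ref{subsec:sp}. Let $f_0$ be the initial form of $f$, let $N$ be its degree, and let $C=\{f_0=0\}$. The filtration $G^\lambda=\{u:\ord u\geq\lambda\}$ has associated graded module
\[
M_0=\gr_GM=\C[x]_{f_0}f_0^{-\alpha}.
\]
The symbols $\Phi_j$, $L$, $c$, $B$ and $\delta$ now refer to $M_0$, and $\mu$ is the multiplicity of $T^*_0X$ in $CC(M)$.

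\begin{lemma}\label{lem:sigma}
We have $V^\lambda M\subseteq G^\lambda$, and the induced $\D$-linear map $\sigma:\gr_VM\to M_0$ satisfies
\[
\sigma(F_k\gr_VM)=F_kM_0\quad\mbox{for all }k.
\]
In particular $\delta\leq\mu$, with equality if and only if $\ker\sigma$ is torsion. If $G^\lambda\subseteq V^{\lambda-a}M$ for some $a$ and all $\lambda$, then $V^\bullet M=G^\bullet$ and $\delta=\mu$. This is the case when $f$ is homogeneous.
\end{lemma}

\begin{proof}
Since $V^\bullet M$ is finitely generated, there is an $a$ such that $V^\lambda M\subseteq G^{\lambda-a}$ for all $\lambda$. Let $u\in V^\lambda M$. There is a polynomial $b$ with all roots $\geq\lambda$ such that $b(\theta+e)u\in V^{\lambda+a}M\subseteq G^\lambda$. The operator $\theta+e$ acts on $\gr_G^{\lambda'}M$ by $\lambda'$, so $b(\theta+e)$ is injective on $M/G^\lambda$, and $u\in G^\lambda$. Exchanging the two filtrations proves the criterion for $V^\bullet M=G^\bullet$. It applies when $f$ is homogeneous, since $G^\bullet$ is then generated by finitely many homogeneous elements.

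Given $u\in G^\lambda$, choose a polynomial $b$ with $b(\lambda)=1$ and $b(\theta+e)u\in V^\lambda M$. This element has the same class as $u$ in $\gr_G^\lambda M$, so $\sigma$ is surjective.

On $\C^r\setminus C$, the specialization of $M$ is the rank one connection $\OO f_0^{-\alpha}$ with its trivial Hodge filtration. Adjunction for the open embedding of $\C^r\setminus C$ gives a map $\gr_VM\to M_0$ that is a summand of a morphism of mixed Hodge modules, and is therefore strict. A $\D$-linear map to $M_0$ is determined by its restriction to $\C^r\setminus C$, so $\sigma$ is a non-zero multiple of this map. Hence $\sigma$ is strict. Finally, $\gr_VM$ has rank $\mu$ and $M_0$ has rank $\delta$.
\end{proof}

\begin{proposition}\label{prop:order}
If $\delta=\mu>0$, then $\ord u\geq c-k$ for all $u\in F_kM$.
\end{proposition}

\begin{proof}
Let $u\neq0$. We first vary $\alpha$, as in \cite{DY}. By (\ref{eq:ses}), $u$ is the value at $s=-\alpha$ of some $g(s)f^s\in F_k\mc V^\alpha$. For rational $\alpha'$ slightly smaller than $\alpha$ we have $\mc V^\alpha\subseteq\mc V^{\alpha'}$, so $g(-\alpha')f^{-\alpha'}$ lies in the $k$-th step of the Hodge filtration for $\alpha'$. For general such $\alpha'$ its order is at most $\ord u$. Passing to $\alpha'$ does not change $\mu$, $\lceil e\rceil$ or $\mc L$, so by Lemma~\ref{lem:lowest}(a) it does not change $c$.

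We may therefore assume that the pull-back of $\alpha\cdot\dv(f_0)$ to a log resolution has no non-zero integer coefficient. Then $M_0$ is the minimal extension of a rank one connection, so it is simple. Its torsion is a $\D$-submodule and $\delta>0$, so $M_0$ is torsion-free.

Let $\lambda\leq\ord u$ be maximal with $u\in V^\lambda M$. If $\lambda<\ord u$, then the class of $u$ in $\gr_V^\lambda M$ lies in $\ker\sigma$, so it is killed by some homogeneous $q(\pd)\neq0$. Replace $(u,k)$ by $(q(\pd)u,k+\deg q)$. Since $M_0$ is torsion-free, this preserves $k+\ord u$, and it strictly decreases $\ord u-\lambda$. The difference lies in a discrete set, so after finitely many steps $\lambda=\ord u$. The initial form of $u$ is then a non-zero element of $(F_kM_0)_\lambda$, and $k+\lambda\geq c$.
\end{proof}

\subsection{Symbolic powers and Hodge ideals}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
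Let $c_S^\pm=\lceil e_S\rceil-1-p_S^\pm$. By (\ref{eq:def}), the two inclusions follow from
\begin{equation}\label{eq:sandwich}
\bigcap_{S\in\mc S}G_S^{c_S^--k}\subseteq F_kM\subseteq\bigcap_{S\in\mc S}G_S^{c_S^+-k}\quad\mbox{for }k\geq0.
\end{equation}
The second inclusion is Proposition~\ref{prop:order}, applied to slices. It is sharp along $S$ for $k\gg0$, since $L_k\neq0$ and its non-zero elements are initial forms of elements of $F_kM$ by Lemma~\ref{lem:sigma}.

For the first inclusion, fix $S$ and work in the coordinates $(x,y)$ of Section~\ref{subsec:slices}. Let $Q_S^j\subseteq\gr^FM$ be the submodule whose degree $k$ part is the image of $F_kM\cap G_S^{j-k}$. We have just seen that $Q_S^j=\gr^FM$ for $j\leq c_S^+$. The ideal of $T_S^*X$ is generated by the $x_i$ and the symbols of the $\pd_{y_l}$, and it maps $Q_S^j$ into $Q_S^{j+1}$. As modules over $\OO(T^*_SX)=\OO(S)[\xi]$, we have
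\[
Q_S^j/Q_S^{j+1}=\Psi_j/\Psi_{j-1},\quad\mbox{where}\quad\Psi_j=\bigoplus_kF_k\gr_{G_S}^{j-k}M.
\]
The length of $\gr^FM/Q_S^{j+1}$ at the generic point of $T_S^*X$ is therefore the rank of $\Psi_j$. By Lemma~\ref{lem:sigma}, the restriction of $\Psi_j$ to a slice contains $\Phi_j$. For $j=c_S^-$, Proposition~\ref{prop:ranks} gives $\rk\Phi_j=\delta_S=\mu_S$, which is the length of $\gr^FM$ itself. It follows that $Q_S^{c_S^-+1}$ vanishes at the generic point of $T_S^*X$.

Now let $u\neq0$ belong to the left side of (\ref{eq:sandwich}), let $l$ be minimal with $u\in F_lM$, and suppose that $l>k$. The class of $u$ in $\gr_l^FM$ lies in $Q_S^{c_S^-+1}$ for every $S$. It also vanishes over $X\setminus Z$, because $l>0$. So it vanishes at every generic point of the support of $\gr^FM$. A Cohen--Macaulay module has no embedded primes, so the class is zero, a contradiction.
\end{proof}

\section{Integrally closed Hodge ideals}\label{sec:closed}

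In this section we finish the proof of Theorem~\ref{thm:main}. We keep the notation of Section~\ref{subsec:compare}, and we regard the elements of $M$ and $M_0$ as multivalued functions. Their absolute values are well defined.

\subsection{Estimates near the divisor}

For a point $z\notin Z$ near $0$, let $\rho=|z|$ and let $d$ be the distance from $z$ to $Z$, so that $d\leq\rho\leq1$. The notation $\lesssim$ means an inequality near $0$, up to a constant independent of $z$. The constant and the neighborhood may depend on all other data, including $k$ and $j$.

Let $\|F_k\|$ be the maximum of $|u|$ over a finite set of generators $u$ of $F_kM$. By the analytic criterion for integral dependence \cite{LT}, $I_k(D)$ is integrally closed at $0$ if and only if
\begin{equation}\label{eq:closed}
u\in M\mbox{ and }|u|\lesssim\|F_k\|\quad\Longrightarrow\quad u\in F_kM.
\end{equation}

Fix finitely many unit vectors $\nu\notin C$ whose $i$-th powers span $\operatorname{Sym}^i\C^r$ for each $i\leq N$. Let $\pd_\nu$ be the derivative in the direction $\nu$, and let $f_\nu$ be the Weierstrass polynomial of $f$ in that direction. It differs from $f$ by a holomorphic unit, which is constant if $f$ is homogeneous.

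\begin{lemma}\label{lem:estimates}
The following estimates hold.
\begin{enumerate}
\item[(a)] $|\pd^\gamma f/f|\lesssim d^{-|\gamma|}$ for $|\gamma|\leq N$. In particular, $|f|\gtrsim d^N$.
\item[(b)] $\max_\nu\max_{i\leq j}|\pd_\nu^if_\nu^{-\alpha}|\gtrsim|f|^{-\alpha}d^{N-j}$ for $j\geq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_\nu(z+t\nu)=f_\nu(z)P(t)$ with $P(t)=\prod_{l=1}^N(1-\zeta_lt)$. Let $d_\nu=1/\max|\zeta_l|$ and $d_*=\min_\nu d_\nu$, so that $d\leq d_*\leq d_\nu\lesssim1$. We have $|\pd_\nu^if/f|\lesssim d_\nu^{-i}$, so by the choice of the $\nu$, part (a) holds with $d_*$ in place of $d$. Taylor's formula then gives $|f(z+z')-f(z)|\lesssim\epsilon|f(z)|$ for $|z'|\leq\epsilon d_*$, uniformly in small $\epsilon$. Hence $d\gtrsim d_*$, which proves (a).

Write $P(t)^{-\alpha}=\sum c_it^i$, where $c_i$ is a homogeneous polynomial of degree $i$ in $\zeta$. The function $\phi=P^{-\alpha}$ satisfies $P\phi'=-\alpha P'\phi$, which expresses $ic_i$ as a linear combination of $c_{i-1},\dots,c_{i-N}$. If $c_{j-N+1},\dots,c_j$ all vanish, then $P^{-\alpha}$ is a polynomial, and so $\zeta=0$. By compactness and homogeneity, at every $z$ some $i$ with $j-N<i\leq j$ satisfies $|c_i|\gtrsim d_\nu^{-i}\gtrsim d_\nu^{N-j}$. Taking the maximum over $\nu$ gives (b).
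\end{proof}

Choose $k_0$ with $f^{-\alpha}\in F_{k_0}M$. Each $f_\nu^{-\alpha}$ is an analytic section of $F_{k_0}M$, so with $a=k_0+N$ we obtain
\begin{equation}\label{eq:crude}
\|F_k\|\gtrsim|f|^{-\alpha}d^{\,a-k}\quad\mbox{for }k\geq a.
\end{equation}
If $I_k(D)$ is integrally closed and $0\leq Nb\leq k-a$, then Lemma~\ref{lem:estimates}(a) and (\ref{eq:closed}) give $f^{-b-\alpha}\in F_kM$. The next lemma therefore applies whenever infinitely many $I_k(D)$ are integrally closed.

\begin{lemma}\label{lem:conical}
Suppose that for some $a'$ we have $f^{-b-\alpha}\in F_{Nb+a'}M$ for infinitely many integers $b>0$. Then $V^\bullet M=G^\bullet$, so that $\delta=\mu$ and $F_k\gr_GM=F_kM_0$ for all $k$. Moreover, the tangent cones of the analytic branches of $Z$ at $0$ are reduced, irreducible and distinct.
\end{lemma}

\begin{proof}
Since $F_\bullet$ is a good filtration, there is an $a''$ such that $F_kM\subseteq V^{-k-a''}M$ for all $k$. For $\lambda\in\Z$, any $u\in G^\lambda$ can be written as $gf^{-b-\alpha}$, with $b$ as in the hypothesis and $g$ regular of order at least $\lambda+Nb$. Hence $u\in V^{\lambda-a'-a''}M$, and the first assertion follows from Lemma~\ref{lem:sigma}.

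Passing to constructible functions, we find that the specialization of $\mathbf1_Z$ is $\mathbf1_C$. At a general point of a component of $C$, a transversal section of the deformation of $Z$ to its tangent cone is a reduced curve mapping to the parameter line. The value of the specialization of $\mathbf1_Z$ is the local degree of this map, which is the multiplicity of the component in the tangent cone. So the tangent cone of $Z$ is reduced.

The same equality of constructible functions shows that the surjection $\sigma$ for the untwisted module $\OO_X(*Z)$ is an isomorphism. Taking stalks at $0$ gives $H^1(\Delta\setminus Z)\simeq H^1(\C^r\setminus C)$ for a small ball $\Delta$. Thus $Z$ has as many branches as $C$ has components, and the last assertion follows.
\end{proof}

\subsection{The rank of the lowest step}

We say that an element of $M_0$ is \defi{singular} along a component of $C$ if it does not extend holomorphically across the general point of that component.

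\begin{proposition}\label{prop:core}
Suppose that $\delta>0$ and that infinitely many $I_k(D)$ are integrally closed at $0$. If along each component of $C$ some element of $L$ is singular, then $\rk L=\delta$.
\end{proposition}

\begin{proof}
For each component, choose a homogeneous element of $L$ that is singular along it. Applying powers of a general constant vector field and taking a general linear combination, we obtain $u_0\in L_{k_1}$ that is singular along all the components, and whose degree of homogeneity $\lambda=c-k_1-e$ is negative. By Lemma~\ref{lem:sigma}, $u_0$ is the initial form of some $u\in F_{k_1}M$. We write $d_0$ for the distance to $C$, and $|\nabla^ju|$ for the largest absolute value of a derivative of $u$ of order $j$.

\emph{Step 1.} We claim that there is a non-zero homogeneous polynomial $q$, divisible by $f_0$, such that $\omega=|q|/\rho^{\deg q}$ satisfies $\omega\leq1$ and
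\begin{equation}\label{eq:step1}
|\nabla^ju_0|\gtrsim\omega\,\rho^\lambda d_0^{-j}\quad\mbox{for all large }j.
\end{equation}
Fix $\nu$, choose coordinates with $\pd_\nu=\pd_1$, and let $K=\C(x_2,\dots,x_r)$. Then $u_0$ generates $K[x_1]_{f_0}f_0^{-\alpha}$ over $K[x_1]\langle\pd_1\rangle$. Indeed, this can be checked at each point of the line over $\overline K$. It is clear where $f_0\neq0$. At a root of $f_0$ the exponent of $u_0$ is not a non-negative integer, so each differentiation lowers it by one.

Clearing denominators and taking homogeneous components, we get $q_\nu f_0^{-\alpha}=P_\nu u_0$, where $P_\nu$ is a differential operator and $q_\nu\neq0$ is a homogeneous polynomial with $\pd_\nu q_\nu=0$. Let $N'$ bound the orders of the $P_\nu$. On the unit sphere, for $i\leq j-N'$, we have
\[
|q_\nu|\cdot|\pd_\nu^if_0^{-\alpha}|=|\pd_\nu^iP_\nu u_0|\lesssim\sum_{l\leq j}|\nabla^lu_0|\lesssim|\nabla^ju_0|.
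\]
The last inequality follows from Euler's identity, since $\lambda<0$. By homogeneity, Lemma~\ref{lem:estimates}(b) for $f_0$ is valid on the sphere, where also $|f_0|\lesssim d_0$. This gives (\ref{eq:step1}) on the sphere, with $q$ a constant multiple of $f_0^{N+N'}\prod q_\nu$. Both sides are homogeneous of degree $\lambda-j$, so the claim follows.

\emph{Step 2.} We claim that there is an integer $A>0$, independent of $j$, such that
\begin{equation}\label{eq:step2}
\|F_{k_1+j}\|\gtrsim(\omega d/\rho)^A\rho^\lambda d^{-j}\quad\mbox{for all large }j.
\end{equation}
Write $u=gf^{-b}$ with $g$ regular and $b\in\alpha+\Z_{\geq0}$. On the ball with center $z$ and radius $d_0/2$ we have $|f_0|\geq2^{-N}|f_0(z)|\gtrsim\omega\rho^N$, and so $|f/f_0-1|\lesssim\rho/\omega$. Suppose that $\rho/\omega$ is small. Then the ball does not meet $Z$, so $d\geq d_0/2$. For compatible branches we also have $|u-u_0|\lesssim\rho^{\lambda+1}\omega^{-b-1}$ on the ball, and Cauchy's estimates give
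\[
|\nabla^j(u-u_0)|\lesssim\rho^{\lambda+1}\omega^{-b-1}d_0^{-j}\quad\mbox{at }z.
\]
Comparing with (\ref{eq:step1}), we find $\epsilon_j>0$ such that
\[
\|F_{k_1+j}\|\gtrsim|\nabla^ju|\gtrsim\omega\rho^\lambda d^{-j}\quad\mbox{where }\rho\leq\epsilon_j\omega^{b+2}.
\]
Where $\rho>\epsilon_j\omega^{b+2}$, we use (\ref{eq:crude}) instead:
\[
\|F_{k_1+j}\|\gtrsim d^{\,a-j}=(d/\rho)^a\rho^{a-\lambda}\cdot\rho^\lambda d^{-j}\gtrsim(d/\rho)^a\omega^{(b+2)(a-\lambda)}\rho^\lambda d^{-j}.
\]
Since $\omega\leq1$ and $d/\rho\leq1$, this proves (\ref{eq:step2}).

\emph{Step 3.} By (\ref{eq:linear}), the derivatives of $f$ of order $N-1$ generate the maximal ideal. Lemma~\ref{lem:estimates}(a) therefore gives $|1/f|\lesssim(d/\rho)\,d^{-N}$. For an integer $l>0$ let $w=q^Af^{-l-\alpha}$, and define $j_0\in\Z$ by $A\deg q-N(l+\alpha)=\lambda-j_0$. Then $\ord w=c-k_1-j_0$ and
\[
|w|\lesssim\omega^A(d/\rho)^{l+\alpha+\lambda-A\deg q}\rho^\lambda d^{-j_0}.
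\]
Fix $l$ so that the exponent of $d/\rho$ is at least $A$. Let $j$ be large, with $I_{k_1+j}(D)$ integrally closed. By Lemma~\ref{lem:estimates}(a), (\ref{eq:closed}) and (\ref{eq:step2}),
\[
w\prod_i\frac{\pd^{\gamma_i}f}{f}\in F_{k_1+j}M\quad\mbox{whenever }|\gamma_i|\leq N\mbox{ and }\sum_i|\gamma_i|=j-j_0.
\]
These elements lie in $G^{c-k_1-j}$. By Lemma~\ref{lem:conical}, their classes in $\gr_G^{c-k_1-j}M$ lie in $L_{k_1+j}$. If $w_0$ is the initial form of $w$, we conclude that $w_0B_{j-j_0}\subseteq L_{k_1+j}$ for infinitely many $j$. Now apply Lemma~\ref{lem:lowest}(c).
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (c) holds. Since $h_S^p\geq0$ and $\delta_S\leq\mu_S$, we get $\delta_S=\mu_S$ and $p_S^-=p_S^+=p_S$. Theorem~\ref{thm:bounds} then gives (\ref{eq:main}), and hence (b). Symbolic powers of prime ideals on a smooth variety are valuation ideals, so (b) implies (a).

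Suppose that (a) holds. Fix $S\in\mc S$ and pass to a slice. Lemma~\ref{lem:conical} gives $\delta=\mu>0$, so by Lemma~\ref{lem:lowest}(a) it is enough to prove that $\rk L=\delta$. After an \'etale base change, the analytic branches of $Z$ at $0$ are its irreducible components. By Lemma~\ref{lem:conical} they correspond bijectively to the components of $C$, with the same coefficients in $D$ and in $\alpha\cdot\dv(f_0)$.

Let $D'$ be obtained from $D$ by removing each branch along whose tangent cone no element of $L$ is singular. These branches have integer coefficients, so the modules attached to $D'$ are $\D$-submodules $M'\subseteq M$ and $M_0'\subseteq M_0$, and $L\subseteq M_0'$. Since $\rk L>0$, we have $D'\neq0$ and $\rk M_0'>0$. By strictness,
\[
F_kM'=M'\cap F_kM\quad\mbox{and}\quad F_kM_0'=M_0'\cap F_kM_0.
\]
It follows that $M'$ inherits (\ref{eq:closed}) from $M$, and that $L$ is the lowest step of $M_0'$, up to a shift of grading. Proposition~\ref{prop:core} applies to $D'$ and gives $\rk L=\rk M_0'$. By Lemma~\ref{lem:lowest}(b) we get $\rk L=\delta$, which proves (c).

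Finally, let $D=\alpha Z$, with $f$ reduced. Condition (c) and the right side of (\ref{eq:main}) do not change when $\alpha$ is slightly decreased. By \cite[Corollary~1.4]{DY}, we have $I_k(\alpha Z)=\tilde I_k(\alpha Z)$ if and only if $I_k(\alpha Z)=I_k((\alpha-\epsilon)Z)$ for $0<\epsilon\ll1$. Hence (c) implies (d).

Conversely, if (d) holds then $(\pd_if/f)F_kM\subseteq F_{k+1}M$ by Section~\ref{subsec:Vf}. For $v=\pd^\gamma f/f$ and $u\in M$ we have
\[
(\pd_i\pd^\gamma f/f)\,u=\pd_i(vu)-v\,\pd_iu+(\pd_if/f)\,vu.
\]
By induction, $(\pd^\gamma f/f)F_kM\subseteq F_{k+|\gamma|}M$ for all $\gamma$. On a slice this gives $f^{-1}F_kM\subseteq F_{k+N}M$. Lemma~\ref{lem:conical} then shows that $\delta=\mu$ and $B_jL_k\subseteq L_{k+j}$. Condition (c) follows from Lemma~\ref{lem:lowest}(c).
\end{proof}

\section{Hankel determinants and isolated singularities}\label{sec:examples}

In this section we test condition (c) in order to prove Theorems~\ref{thm:hankel} and~\ref{thm:isolated}.

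\subsection{The local structure of the Hankel hypersurface}\label{subsec:hankel-local}

We regard $x\in\C^{2n-1}$ as a linear functional on binary forms of degree $2n-2$. The Hankel matrix represents the pairing $(P,Q)\mapsto x(PQ)$ on forms of degree $n-1$, so its rank is $\operatorname{SL}_2$-invariant. The ideals $J_p$ are prime, and Conca \cite[Theorem~3.16]{Con} proved that
\begin{equation}\label{eq:conca}
J_{n-1}^k=\bigcap_{p=1}^{n-1}J_p^{(k(n-p))}.
\end{equation}

We recall the local description of $Z$ from \cite{Bro}. Using $\operatorname{SL}_2$, any non-zero point can be moved to the open set $x_0\neq0$. There the coefficients $y_0,\dots,y_{2n-2}$ of $y(u)=(\sum x_iu^i)^{-1}$ are coordinates, and
\[
y(u)y(v)\sum_{i,j\geq0}x_{i+j}u^iv^j=\frac{uy(v)-vy(u)}{u-v}=y_0-\sum_{i,j\geq1}y_{i+j}u^iv^j.
\]
So the matrix is congruent to the direct sum of a unit and a generic Hankel matrix of size $n-1$. By induction, near a matrix of corank $t$ the hypersurface is the product of a smooth variety and the $t\times t$ Hankel hypersurface.

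It follows that every $S\in\mc S$ is one of the loci $V(J_{n-t+1})$. Along this locus $m_S=t$, and the characteristic multiplicity equals $\delta_S$ by Lemma~\ref{lem:sigma}. The same induction shows that blowing up the rank strata in order of dimension gives Bertram's log resolution $Y\to\PP^{2t-2}$ of the projective $t\times t$ Hankel hypersurface \cite{Ber}. The hypersurface pulls back to $\sum_{j=1}^{t-1}jE_j\sim tH$. Along the corank $t$ locus we therefore have
\begin{equation}\label{eq:hankel-L}
\mc L=\OO_Y\Bigl((\lceil t\alpha\rceil-1)H-\sum_{j=1}^{t-1}\lceil j\alpha\rceil E_j\Bigr).
\end{equation}

\subsection{The polar Hodge numbers of the Hankel hypersurface}

Fix $t\geq2$, and let $U\subset\PP^{2t-2}$ be the set of non-singular $t\times t$ Hankel matrices. For a line bundle $\mc L$ on $Y$, let $P_{\mc L}(y)=\sum h^py^p$, with $h^p$ given by the Euler characteristic in (\ref{eq:hp}).

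\begin{lemma}\label{lem:catalan}
We have $\delta=\frac1t\binom{2t-2}{t-1}$ and $P_{\OO(-H)}=P_{\OO(-E)}=\delta\,y^{t-1}$. If $t\geq3$, then neither $P_{\OO(-2H)}$ nor $P_{\OO(H-E)}$ is a monomial.
\end{lemma}

\begin{proof}
By Serre duality, replacing $\mc L$ by $\mc L^{-1}(-E-H)$ exchanges $h^p$ and $h^{2t-2-p}$. It is therefore enough to treat $\OO(-H)$ and $\OO(-2H)$.

We compute in the Grothendieck ring of varieties, where $\LL$ is the class of the affine line. For a variety $W$ over $\PP^{2t-2}$, let $T(W)=[W]-\LL[W_H]$, where $W_H$ is the preimage of the hyperplane. A linear subspace $\PP^{j-1}$ has $T=1-\LL^j$ if it lies in the hyperplane, and $T=1$ otherwise. For $0\leq j<t$, consider the secant bundle
\[
W_j=\{([x],[Q])\in\PP^{2t-2}\times\PP^j:x\mbox{ vanishes on the multiples of }Q\},
\]
where $Q$ is a binary form of degree $j$. Its fibers over $\PP^j$ are linear spaces $\PP^{j-1}$. The hyperplane corresponds to a binary form with $2t-2$ distinct roots, and it contains the fiber over $Q$ exactly when $Q$ divides this form. Hence
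\[
T(W_j)=[\PP^j]-\binom{2t-2}{j}\LL^j.
\]
If the Hankel matrix of $x$ has rank $i$, then by Sylvester's theorem the apolar ideal of $x$ has two generators, of degrees $i$ and $2t-i$. The fiber of $W_j$ over $x$ is thus $\PP^{j-i}$, and it is empty if $j<i$. So the class of $\PP^{2t-2}\setminus U$, relative to $\PP^{2t-2}$, is $[W_{t-1}]-\LL[W_{t-2}]$. This gives
\begin{gather*}
\chi(U)=(2t-1)-t(t-1)+(t-1)(t-2)=1,\\
T(U)=1-T(W_{t-1})+\LL\,T(W_{t-2})=\frac1t\binom{2t-2}{t-1}\LL^{t-1}.
\end{gather*}
The coefficients of $P_{\OO(-H)}$ are the Hodge numbers of $H^{2t-2}(U,U\cap H)$. By Poincar\'e duality for $U$ and $U\cap H$, this polynomial is obtained from $y^{2t-2}T(U)$ by setting $\LL=1/y$. This proves the first assertion.

Restriction to $H$ and the residue sequence give
\[
P_{\OO(-H)}(y)-P_{\OO(-2H)}(y)=(1-y)\sum_p(-y)^p\chi\bigl(H,\Omega_H^p(\log E|_H)(-H)\bigr).
\]
At $y=1$ the sum equals $\chi(U\cap H)$, which is $1-\delta$ by (\ref{eq:delta}). Thus $P_{\OO(-2H)}(1)=\delta$ and $P'_{\OO(-2H)}(1)=(t-2)\delta+1$. For a monomial, the second number would be divisible by the first. This is impossible when $t\geq3$, since then $\delta\geq2$.
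\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
The locus $t=1$ is $Z$ itself, which satisfies (c) and imposes no condition in (\ref{eq:main}). Let $2\leq t\leq n$.

If $\alpha>1-1/n$, then $\lceil j\alpha\rceil=j$ for all $j\leq n$, and (\ref{eq:hankel-L}) is $\OO(-H)$. If $\alpha\leq1/n$, then $\lceil j\alpha\rceil=1$ for all $j\leq n$, and (\ref{eq:hankel-L}) is $\OO(-E)$. In both cases Lemma~\ref{lem:catalan} shows that (c) holds with $p_S=t-1$. The exponent of $J_{n-t+1}$ in (\ref{eq:main}) is $k(t-1)$ in the first case and $(k-1)(t-1)$ in the second. The formulas now follow from (\ref{eq:conca}).

For any other $\alpha$ there is a $t$ with $3\leq t\leq n$ such that
\[
1-\tfrac1{t-1}<\alpha\leq1-\tfrac1t\qquad\mbox{or}\qquad\tfrac1t<\alpha\leq\tfrac1{t-1}.
\]
Then (\ref{eq:hankel-L}) is $\OO(-2H)$ or $\OO(H-E)$, respectively. By Lemma~\ref{lem:catalan}, condition (c) fails along the corank $t$ locus, and we conclude by Theorem~\ref{thm:main}.
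\end{proof}

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
The set $\mc S$ consists of the singular point and the components of $Z$, and only the point needs to be considered. There $\mu$ is the Milnor number of a general hyperplane section, so $\mu\geq(m-1)^{r-1}$. By the refined B\'ezout theorem we have $\delta\leq(m-1)^{r-1}$, with equality only if the gradient map of $f_0$ has no base point. Hence (c) forces the projectivized tangent cone to be smooth. Conversely, if it is smooth then $\delta=\mu=(m-1)^{r-1}$.

In that case we can take $Y=\PP^{r-1}$, and $\mc L=\OO(a-1-m)$ with $a=\lceil m\alpha\rceil$. If $z$ is the class of $\OO(-1)$ in $K$-theory, then $\Omega_Y^1(\log(E+H))$ has class $(r-1)z+1-z^m$. The Euler characteristic of a class $\phi(z)$ is $-\operatorname{Res}_{z=1}\phi(z)z^{-1}(1-z)^{-r}dz$. Therefore
\[
(-1)^{r-1}\sum_ph^py^p=-\operatorname{Res}_{z=1}\frac{z^{m-a}(1-yz)^{r-1}(1-y)}{(1-yz^m)(1-z)^r}\,dz.
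\]
The only other poles of this form are the points $z=1/v$ with $v^m=y$. Summing their residues gives
\[
\sum_ph^py^p=\frac1m\sum_{v^m=y}v^{a-1}(v+\dots+v^{m-1})^{r-1}(1+v^{-1}+\dots+v^{1-m}).
\]
Thus $h^p$ counts the $b\in\{1,\dots,m-1\}^{r-1}$ with $\lfloor(a-1+\sum b_i)/m\rfloor=p$.

The numbers $a-1+\sum b_i$ fill an interval of $(r-1)(m-2)+1$ integers starting at $r+a-2$. Condition (c) says that $\lfloor\cdot/m\rfloor$ is constant on this interval, which requires $(r-2)(m-2)\leq1$. For $m=2$ it always holds, with $p=\lfloor(r+a-2)/2\rfloor$. For $r=2$ it holds exactly when $a=1$ or $a=m$, with $p=0$ or $p=1$. For $r=m=3$ it holds exactly when $a=2$, with $p=1$. In each case (\ref{eq:main}) reads $I_k(\alpha Z)=\mf m^{k(m-1)+a-1-p}$, which gives the stated formulas.
\end{proof}

\end{document}
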